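\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Zn}{\mathbb{Z}_n}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the structure theorem\\ for long zero-free sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Savchev and Chen, found independently by Yuan, says that a
zero-free sequence of more than $n/2$ residues modulo~$n$ can be multiplied
by a unit so that its least positive representatives add up to less than~$n$.
We prove it by a short induction on the length. The induction rests on one
fact: unless a zero-free sequence is constant, it has a term whose deletion
removes at least two subsequence sums. This fact follows from a translation
argument of a few lines. The proof is self-contained and also gives Lev's
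extension of the theorem to all abelian groups.
\end{abstract}

\section{Introduction}

If some positive integers add up to less than~$n$, then no nonempty selection
of them has a sum divisible by~$n$. This remains true after they are all
multiplied by a number coprime to~$n$. We give a short proof that, modulo~$n$,
there are no other examples with more than $n/2$ terms.

Throughout, $n>1$ is an integer and $\Zn$ is the additive group of residues
modulo~$n$. For $a\in\Zn$, write $\overline a$ for the representative of $a$
in $\{1,\dots,n\}$. A finite sequence in an abelian group is \emph{zero-free}
if none of its nonempty subsequences has sum~$0$. The result in question is
the main theorem of Savchev and Chen~\cite[Theorem~8]{SC}, obtained
independently by Yuan~\cite{Y1}:
\begin{quote}\em
If $(a_1,\dots,a_\ell)$ is zero-free in $\Zn$ and $\ell>n/2$, then
$\overline{ma_1}+\dots+\overline{ma_\ell}<n$ for some integer $m$ coprime
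to~$n$.
\end{quote}

The proof in~\cite{SC} studies the terms that add just one new subsequence
sum when they are appended. It starts from a result of Smith and
Freeze~\cite{SF}, which decomposes the set of sums preceding such a term into
a progression and cosets. It then enlarges the sequence to a maximal
zero-free one, moves such a term to the end by an extremal rearrangement, and
finally returns to the original sequence. Later Yuan~\cite{Y2} used a case
analysis to classify the zero-free sequences of length $\ell$ with at most
$2\ell$ subsequence sums (the empty sum included) in finite abelian groups.
Lev~\cite{L} treated fewer than $2\ell$ sums in arbitrary abelian groups. His
proof is the simplest earlier one known to us. It avoids maximal zero-free
sequences, but it retains the rearrangements, and it quotes both the coset
decomposition and a uniqueness statement deduced from it in~\cite{SC}.

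Our proof uses none of these tools. Two things appear to be new. The first is
the direct proof of Proposition~\ref{delete}, whose statement is equivalent to
\cite[Claim~3]{L}. The second is the observation that this proposition
permits an induction by deleting a term, so that no rearrangement is needed.
The hypothesis carried through the induction, fewer than $2\ell$ subsequence
sums, is taken from Lev's theorem.

Section~\ref{prelim} shows how to delete a term, and Section~\ref{behaving}
shows how to put it back. The two steps are combined in Section~\ref{main}.
Section~\ref{remarks} relates the outcome to the theorems of Lev and of Olson
and White.

\section{Preliminaries}\label{prelim}

All sequences are finite, and the order of their terms plays no role. We
write $\Sigma(\alpha)$ for the set of subsequence sums of~$\alpha$. Unlike
in~\cite{SC}, the empty sum $0$ is included. Thus if $\beta$ is obtained from
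$\alpha$ by deleting one term~$b$, then
\begin{equation}\label{union}
\Sigma(\alpha)=\Sigma(\beta)\cup\bigl(\Sigma(\beta)+b\bigr).
\end{equation}
The order $\ord(g)$ of a group element may be infinite, and $[u,v]$ denotes
the set of integers from $u$ to~$v$.

\begin{prop}\label{delete}
Let $\alpha$ be a zero-free sequence in an abelian group, with terms not all
equal. Then one term can be deleted so that the remaining sequence $\beta$
satisfies $|\Sigma(\beta)|\le|\Sigma(\alpha)|-2$.
\end{prop}

\begin{proof}
Let $\sigma\ne0$ be the sum of all terms of $\alpha$, and put
\[
X=\Sigma(\alpha)\setminus\{\sigma\},\qquad Y=\Sigma(\alpha)\setminus\{0\}.
\]
Delete any term $a$ and call the rest $\beta$. Then
$\Sigma(\beta)\subseteq X$, since the complement of a proper subsequence with
sum $\sigma$ would be a nonempty subsequence with sum~$0$. Also
$\Sigma(\beta)+a\subseteq Y$, since $\alpha$ is zero-free. If
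$|\Sigma(\beta)|\ge|\Sigma(\alpha)|-1$, both inclusions are equalities, and
so $X+a=Y$.

If the proposition fails, we therefore have $X+a=Y=X+b$ for two terms
$a\ne b$. Translation by $a-b$ then maps each of $X$ and $Y$ onto itself.
Hence it maps $X\setminus Y=\{0\}$ onto itself, which contradicts $a\ne b$.
\end{proof}

\section{Behaving sequences}\label{behaving}

We adopt the terminology of~\cite{SC}. A nonempty sequence $\beta$ in an
abelian group is \emph{$g$-behaving} if $\beta=(s_1g,\dots,s_kg)$, where
$s_1,\dots,s_k$ are positive integers whose total $S$ is less than $\ord(g)$
and whose subsequence sums fill $[0,S]$. In that case some $s_i$ equals~$1$,
so $g$ is a term of~$\beta$. Moreover,
\begin{equation}\label{size}
\Sigma(\beta)=\{0,g,\dots,Sg\},\qquad |\Sigma(\beta)|=S+1\ge k+1.
\end{equation}

The next step is well known. Versions of it occur in the proof of
\cite[Theorem~7]{SC}, in \cite[Lemma~2.7]{Y2} and in \cite[Claim~5]{L}.

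\begin{prop}\label{restore}
Let a zero-free sequence $\alpha$ consist of a $g$-behaving sequence $\beta$
and one more term~$b$. If $|\Sigma(\alpha)|<2|\Sigma(\beta)|$, then $\alpha$
is $g$-behaving.
\end{prop}

\begin{proof}
Keep the notation above. By \eqref{union}, the sets $\Sigma(\beta)$ and
$\Sigma(\beta)+b$ intersect, so $b=sg$ for an integer $s\in[-S,S]$. The
elements $sg,(s+1)g,\dots,(s+S)g$ of $\Sigma(\beta)+b$ are nonzero, so the
interval $[s,s+S]$ contains neither $0$ nor $\ord(g)$. Since $s+S\ge0$, this
forces $s\ge1$. Since $s\le S<\ord(g)$, it also forces $s+S<\ord(g)$.
Finally, the subsequence sums of $(s_1,\dots,s_k,s)$ fill
$[0,S]\cup[s,s+S]=[0,s+S]$.
\end{proof}

\section{The main result}\label{main}

The condition $\ell>n/2$ may be lost when a term is deleted. The condition
$|\Sigma(\alpha)|<2\ell$, which it implies, can be preserved thanks to
Proposition~\ref{delete}.

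\begin{thm}\label{few}
Let $\alpha$ be a zero-free sequence of length $\ell\ge1$ in an abelian
group. If $|\Sigma(\alpha)|<2\ell$, then $\alpha$ is $g$-behaving for one of
its terms~$g$.
\end{thm}

\begin{proof}
We use induction on $\ell$. If all terms equal $g$, then $\ell<\ord(g)$
because $\alpha$ is zero-free, and $\alpha$ is $g$-behaving with all
$s_i=1$. This covers $\ell=1$.

Otherwise delete a term as in Proposition~\ref{delete}. The remaining
sequence $\beta$ is zero-free, has length $\ell-1$, and satisfies
$|\Sigma(\beta)|<2(\ell-1)$. By the induction hypothesis it is $g$-behaving
for one of its terms~$g$. Now \eqref{size} gives
$2|\Sigma(\beta)|\ge2\ell>|\Sigma(\alpha)|$, so $\alpha$ is $g$-behaving by
Proposition~\ref{restore}.
\end{proof}

Specializing to $\Zn$ gives both Theorem~7 and Theorem~8 of~\cite{SC}.

\begin{thm}\label{cyclic}
Let $\alpha=(a_1,\dots,a_\ell)$ be a zero-free sequence in $\Zn$ with
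$\ell>n/2$. Then $\alpha$ is $g$-behaving for a term $g$ that
generates~$\Zn$, and there is an integer $m$ coprime to $n$ such that
\[
\overline{ma_1}+\dots+\overline{ma_\ell}<n.
\]
\end{thm}

\begin{proof}
Since $|\Sigma(\alpha)|\le n<2\ell$, Theorem~\ref{few} shows that $\alpha$ is
$g$-behaving for some term~$g$. Write $a_i=s_ig$ as in the definition. Then
\[
n/2<\ell\le s_1+\dots+s_\ell<\ord(g).
\]
As $\ord(g)$ divides $n$, it equals~$n$. Choose $m$ with $mg=1$ in~$\Zn$.
Then $m$ is coprime to~$n$, and the numbers $\overline{ma_i}=s_i$ have sum
less than~$n$.
\end{proof}

The bound on the length is sharp. For even $n\ge6$, the sequence made of
$n/2-1$ twos and one three is zero-free and admits no such~$m$. This example
and a similar one for odd $n\ge9$ are given in \cite[Section~4]{SC}.

\section{Concluding remarks}\label{remarks}

Lev's form of Theorem~\ref{few}, namely \cite[Theorem~2]{L}, has one further
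conclusion. If the coefficients are arranged as $1=s_1\le\dots\le s_\ell$,
then $s_{k+1}\le s_1+\dots+s_k$ for $1\le k<\ell$. This follows at once. A
failure at $k$ would give $s_{k+1}\ge k+1\ge2$, and then by~\eqref{size}
\[
|\Sigma(\alpha)|=1+s_1+\dots+s_\ell\ge1+k+(k+1)+2(\ell-k-1)=2\ell,
\]
contrary to the hypothesis.

The terms of a $g$-behaving sequence generate a cyclic group.
Theorem~\ref{few} therefore also contains the abelian case of a theorem of
Olson and White~\cite{OW}: a zero-free sequence $\alpha$ of length $\ell$
whose terms generate a noncyclic group satisfies $|\Sigma(\alpha)|\ge2\ell$.

\end{document}
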